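\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ad}{\mathrm{ad}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Automorphism groups via the Chevalley involution]{Automorphism groups of the $\Z_2$-orbifolds of Niemeier lattice vertex operator algebras via the Chevalley involution}
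\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shimakura's theorem on the automorphism groups of the $14$ holomorphic vertex operator algebras that arise as $\Z_2$-orbifolds of Niemeier lattice vertex operator algebras by the $-1$-isometry. The groups are read off from the glue code modulo $2$, by means of classical facts on the Chevalley involution.
\end{abstract}
\maketitle

\section{Introduction}
Let $N$ be a Niemeier lattice and let $\theta$ be a lift of the $-1$-isometry to the lattice vertex operator algebra (VOA) $V_N$. The $\Z_2$-orbifold construction produces a holomorphic VOA
$$V=V_N^{\orb(\theta)}=V_N^+\oplus V_N(\theta)_\Z$$
of central charge $24$ (\cite{FLM,DGM}). The Leech lattice gives the moonshine VOA, and nine other lattices give lattice VOAs again. For the remaining $14$ lattices, $\Aut(V)$ was determined by Shimakura \cite{Sh20}. Later, Betsumiya, Lam and Shimakura \cite{BLS} treated all holomorphic VOAs of central charge $24$ with $V_1\ne0$ by a different method.

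In this article we give a simpler proof of the main theorem of \cite{Sh20}.

\begin{theorem}\label{T:main}
Let $N$ be a Niemeier lattice whose root sublattice $Q$ is one of the $14$ lattices in Table \ref{Tb:main}, and let $V=V_N^{\orb(\theta)}$. Then $K(V)$, $\Out_1(V)$ and $\Out_2(V)$ are the groups listed in that table.
\end{theorem}

\begin{table}[ht]
\caption{The groups $K(V)$, $\Out_1(V)$ and $\Out_2(V)$}\label{Tb:main}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type&No.\ in \cite{Sc93}&$Q$&$V_1$&$K(V)$&$\Out_1(V)$&$\Out_2(V)$\\ \hline\hline
I&$2$&$A_2^{12}$&$A_{1,4}^{12}$&$\Z_2$&$1$&$M_{12}$\\
&$12$&$A_4^6$&$B_{2,2}^6$&$\Z_2$&$1$&$\Sym_5$\\
&$23$&$A_6^4$&$B_{3,2}^4$&$\Z_2$&$1$&$\Alt_4$\\
&$29$&$A_8^3$&$B_{4,2}^3$&$\Z_2$&$1$&$\Sym_3$\\
&$38$&$E_6^4$&$C_{4,1}^4$&$\Z_2$&$1$&$\Sym_4$\\
&$41$&$A_{12}^2$&$B_{6,2}^2$&$\Z_2$&$1$&$\Sym_2$\\
&$57$&$A_{24}$&$B_{12,2}$&$\Z_2$&$1$&$1$\\ \hline
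II&$5$&$A_3^8$&$A_{1,2}^{16}$&$\Z_2^5$&$1$&$\Z_2^4:L_4(2)$\\
&$25$&$A_7^2D_5^2$&$D_{4,2}^2B_{2,1}^4$&$\Z_2^3$&$1$&$\Sym_2\times\Sym_4$\\
&$39$&$A_{11}D_7E_6$&$D_{6,2}B_{3,1}^2C_{4,1}$&$\Z_2^2$&$1$&$\Sym_2$\\
&$47$&$A_{15}D_9$&$D_{8,2}B_{4,1}^2$&$\Z_2^2$&$1$&$\Sym_2$\\ \hline
III&$16$&$A_5^4D_4$&$A_{3,2}^4A_{1,1}^4$&$\Z_4\times\Z_2^3$&$\Z_2$&$\Z_2^4:\Sym_3$\\
&$31$&$A_9^2D_6$&$D_{5,2}^2A_{3,1}^2$&$\Z_4^2$&$\Z_2$&$\Sym_2\times\Sym_2$\\
&$50$&$A_{17}E_7$&$D_{9,2}A_{7,1}$&$\Z_8$&$\Z_2$&$1$\\ \hline
\end{tabular}
\end{table}

Here $K(V)$ is the kernel of the restriction map $\Aut(V)\to\Aut(V_1)$. The image of $\Aut(V)$ in $\Out(V_1)=\Aut(V_1)/\Inn(V_1)$ is denoted by $\Out(V)$. Thus $\Out(V)\cong\Aut(V)/K(V)\Inn(V)$, where $\Inn(V)$ is generated by the $\exp(x_{(0)})$ with $x\in V_1$. The kernel and the image of the action of $\Out(V)$ on the set of simple ideals of $V_1$ are $\Out_1(V)$ and $\Out_2(V)$. The second subscripts in the column $V_1$ are the levels (\cite{DGM,Sc93}), which play no role below.

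\medskip

We now describe the proof. On the Lie algebra $(V_N)_1$ the automorphism $\theta$ is the Chevalley involution, and $V_1$ is its fixed-point subalgebra. Let $z$ be the involution of $V$ with fixed-point subspace $V_N^+$.

The first observation is that
$$z=\exp\bigl(2\pi (x_\alpha)_{(0)}\bigr),\qquad x_\alpha=e^\alpha+\theta(e^\alpha),$$
for \emph{every} root $\alpha$ of $N$. For a component of type $A_{n-1}$, for example, this says that $z$ is the element $-1$ of $\Spin_n$. It follows that $z$ commutes with $K(V)$, and that $z$ is central in $\Aut(V)$ in $12$ of the $14$ cases.

The second observation is that the centralizer of $z$ can be computed from the conjugacy of Cartan subspaces. Its image $H$ in $\Out(V_1)$ fits into an exact sequence
$$1\longrightarrow N/(Q+2N)\longrightarrow H\longrightarrow G_2(N)\longrightarrow1,$$
where $G_2(N)$ is the permutation group induced by $O(N)$ on the components of $Q$. This gives $\Out(V)$ whenever $z$ is central. In the other two cases, $H$ is a maximal subgroup of an upper bound for $\Out(V)$, and triality shows that $\Out(V)\neq H$. The group $K(V)$ comes from the center of the simply connected group of $V_1$.

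\medskip

The proof in \cite{Sh20} identifies $V_R^+$ with an affine VOA for each component $R$ of $Q$ and matches the irreducible modules of the two sides in twelve tables. It then studies which automorphisms exchange modules of untwisted and twisted type, and computes seven codes of simple currents together with their automorphism groups. The proof in \cite{BLS} relies on H\"ohn's decomposition \cite{Ho}, on the automorphism groups of the commutants of Cartan subalgebras, and in part on computer calculations. None of this is needed here, and no result of \cite{Sh20} or \cite{BLS} is used. Everything that we quote is stated in Section 2; apart from classical Lie theory, it is also used in \cite{Sh20}.

Three ideas are taken from \cite{Sh20}: moving automorphisms from $V$ to $V_N$ through $V_N^+$ (following \cite{Sh04,Sh06}), bounding $K(V)$ inside $O(\hat N)$, and combining triality with a maximal subgroup. That $z$ is inner is known (\cite{Sh20}; see also \cite{KLL}). Our formula for $z$ is modelled on the classical fact that the full rotation in a long root subgroup $SL_2(\mathbb{R})$ generates the fundamental group of a simply connected simple Chevalley group over $\mathbb{R}$ (cf.\ \cite{St}). Lemma \ref{L:cent} (2) is a standard application of \cite{KR}, and it sharpens \cite[Proposition 2.8]{Sh04} for our lattices.

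\medskip

Section 2 collects the facts that we need on lattices, VOAs and Lie algebras. Section 3 deals with $z$ and its centralizer. Theorem \ref{T:main} is proved in Section 4.

\begin{center}
{\bf Notations}

\begin{footnotesize}
\begin{tabular}{ll}\\
$A:B$& a semidirect product with normal subgroup $A$.\\
$\CC$, $d$& the glue code of $N$ reduced modulo $2$, and its dimension.\\
$\g_i=\kk_i\oplus\p_i$& the simple ideal of $(V_N)_1$ belonging to $Q_i$, and its $\theta$-eigenspaces.\\
$G_i$, $S_i$& the simply connected complex Lie groups of $\g_i$ and $\kk_i$.\\
$H$& the image of $C_{\Aut(V)}(z)$ in $\Out(V_1)$.\\
$\rho$& the action of $S=\prod_iS_i$ on $V$.\\
$z_i$& the non-trivial element of the kernel of $S_i\to G_i$.\\
$Z(G)$& the center of a group $G$.
\end{tabular}
\end{footnotesize}
\end{center}

\section{Preliminary}
Throughout, $N$, $Q$ and $V$ are as in Theorem \ref{T:main}, and $Q=\bigoplus_{i=1}^tQ_i$ is the decomposition into indecomposable components, in the order shown in Table \ref{Tb:main}.

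\subsection{Lattices}
The following data are taken from \cite[Table 16.1 and Section 18.4]{CS}. The subgroup of $O(N)$ preserving every $Q_i$ is
\begin{equation}\label{E:G1}
W\times\langle-1\rangle,\qquad\text{where $W=\textstyle\prod_iW(Q_i)$ is the Weyl group}.
\end{equation}
The quotient of $O(N)$ by this subgroup is $G_2(N)$. We divide the $14$ lattices into three types.
\begin{itemize}
\item Type I: $|N/Q|$ is odd. Here $G_2(N)$ is the group in the last column of Table \ref{Tb:main}.
\item Type II: $Q$ has a component $D_n$ with $n$ odd, where we regard $A_3$ as $D_3$.
\item Type III: the last component $Q_t$ is $D_4$, $D_6$ or $E_7$.
\end{itemize}
We have $-1\in W(Q_i)$ only when $Q_i$ is the last component of a lattice of type III. For types II and III, the glue code $N/Q$ and the group $G_2(N)$ are given in Table \ref{Tb:glue}; parentheses stand for all cyclic shifts.

\begin{table}[ht]
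\caption{Glue codes and their reductions modulo $2$}\label{Tb:glue}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q$&generators of $N/Q$&generators of $\CC$&$d$&$G_2(N)$\\ \hline\hline
$A_3^8$&$[3(2001011)]$&$[1(0001011)]$&$4$&$\Z_2^3:L_3(2)$\\
$A_7^2D_5^2$&$[1112],[1721]$&$[1110],[1101]$&$2$&$\Sym_2\times\Sym_2$\\
$A_{11}D_7E_6$&$[111]$&$[110]$&$1$&$1$\\
$A_{15}D_9$&$[21]$&$[01]$&$1$&$1$\\ \hline
$A_5^4D_4$&$[2(024)0],[33001],[30302],[30033]$&$[1100s],[1010v],[1001c]$&$3$&$\Sym_4$\\
$A_9^2D_6$&$[240],[501],[053]$&$[10s],[01c]$&$2$&$\Sym_2$\\
$A_{17}E_7$&$[31]$&$[11]$&$1$&$1$\\ \hline
\end{tabular}
\end{table}

The group $Q_i^*/(Q_i+2Q_i^*)$ is $0$ for $A_{2m}$ and $E_6$, and it is $\{0,1\}$ for $A_{2m-1}$, $D_{2m+1}$ and $E_7$. For $D_{2m}$ it is $\{0,s,v,c\}$, where $v$ is the vector class $[2]$ and $s,c$ are the spinor classes $[1],[3]$. For $D_{2m+1}$ the spinor classes reduce to $1$ and the vector class reduces to $0$.

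We call the image of $u\in N$ in $\bigoplus_iQ_i^*/(Q_i+2Q_i^*)$ the \emph{word} of $u$. Let $\CC$ be the $\F_2$-space of all words and let $d=\dim\CC$. For type I we have $\CC=0$. For $A_3^8$, the code $\CC$ is the extended Hamming code, which is self-dual of minimum weight $4$. In all cases
\begin{equation}\label{E:C}
N/(Q+2N)\cong\CC .
\end{equation}
Indeed, $\CC$ is a quotient of the left side, so it suffices to compare orders. For $A_3^8$ we have $|N/Q|=2^8$ and $2(N/Q)\cong\CC$. In the other cases $N/Q$ is generated by $d$ elements together with elements of odd order.

\subsection{Vertex operator algebras}
We use the constructions of \cite[Chapters 8 and 9]{FLM}. Let $\h=\C\otimes_\Z N$, and let $\hat N\to N$, $a\mapsto\bar a$, be the central extension by $\{\pm1\}$ that defines $V_N=\bigoplus_{\beta\in N}M(1)\otimes e^\beta$. We view $\h$ and $\hat N$ as subsets of $V_N$. The subgroup $O(\hat N)$ of $\Aut(V_N)$ is an extension
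$$1\longrightarrow\Hom(N,\{\pm1\})\longrightarrow O(\hat N)\longrightarrow O(N)\longrightarrow1 ,$$
and we write $\bar g$ for the image of $g$ in $O(N)$. Since $N$ is unimodular, the kernel consists of the maps $f_u=\exp(\pi\sqrt{-1}\,u_{(0)})$ with $u\in N$. All lifts of $-1$ are conjugate in $\Aut(V_N)$ (\cite[Appendix D]{DGH}), so we may take
$$\theta(a)=(-1)^{(\bar a|\bar a)/2}a^{-1}\qquad(a\in\hat N).$$
This lift is central in $O(\hat N)$.

Let $V_N(\theta)$ be the irreducible $\theta$-twisted $V_N$-module. Its lowest weight space $T$ has weight $3/2$. It is an $\hat N$-module on which $-1\in\hat N$ acts as $-1$, and on which $\theta(a)$ and $a$ act in the same way. The formula for the twisted vertex operators (\cite[Section 9.1]{FLM}) gives
\begin{equation}\label{E:tw}
a_{(0)}=\tfrac14\,a\quad\text{on $T$,\quad if $(\bar a|\bar a)=2$}.
\end{equation}

The VOA $V_N^+$ has exactly four irreducible modules, namely $V_N^+$, $V_N^-$, $V_N(\theta)_\Z$ and $V_N(\theta)_{\Z+1/2}$. They are simple currents of conformal weights $0$, $1$, $2$ and $3/2$ (\cite{AD,ADL}). In particular $V_1=(V_N^+)_1$. We also use the following general fact (\cite[Theorem 3.3]{Sh04}): if $U^0\oplus U^1$ is a $\Z_2$-graded simple current extension, then an automorphism of $U^0$ that fixes the isomorphism class of $U^1$ extends to a graded automorphism of $U^0\oplus U^1$.

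\begin{lemma}\label{L:lift}
The restriction maps
$$C_{\Aut(V)}(z)\longrightarrow\Aut(V_N^+)\longleftarrow C_{\Aut(V_N)}(\theta)$$
are surjective, with kernels $\langle z\rangle$ and $\langle\theta\rangle$.
\end{lemma}
\begin{proof}
The four conformal weights are distinct, so $\Aut(V_N^+)$ fixes the class of each irreducible module. This gives surjectivity. By Schur's lemma an element of either kernel is a scalar on the odd part, and the square of this scalar is $1$.
\end{proof}

Triality is needed only in Sections \ref{S:A7} and \ref{S:A3}.

\begin{theorem}[{\cite[Sections 7 and 8]{DGM}}]\label{T:tri}
Let $L$ be the lattice obtained from a doubly even self-dual binary code of length $24$ by the construction that gives the Leech lattice from the Golay code. Then $V_L^{\orb(\theta)}$ has an automorphism that does not preserve $V_L^+$.
\end{theorem}

The codes $d_6^4$ and $d_{10}e_7^2$ give the Niemeier lattices with $Q=A_3^8$ and $Q=A_7^2D_5^2$, respectively (\cite[Figure 3]{DGM}).

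\subsection{The Chevalley involution}
The Lie algebra $\g=(V_N)_1$ has Cartan subalgebra $\h$, and it is the sum of simple ideals $\g_i$ of type $Q_i$. Write $\g=\kk\oplus\p$ and $\g_i=\kk_i\oplus\p_i$ for the decompositions into the $+1$ and $-1$ eigenspaces of $\theta$. Then $V_1=\kk$ and $\h\subset\p$. An involution of $\g_i$ that is $-1$ on $\h\cap\g_i$ is unique up to conjugation by the torus, so we may use the following models.
\begin{itemize}
\item For $A_{n-1}$: $\g_i=\sll_n$, $\theta(X)=-{}^tX$, and $\h\cap\g_i$ is diagonal.
\item For $D_n$: $\g_i=\so_{2n}$, $\theta$ is conjugation by $\mathrm{diag}(1_n,-1_n)$, and $\h\cap\g_i$ generates the rotations of the $n$ coordinate planes $(j,n+j)$.
\end{itemize}

Let $G_i$ and $S_i$ be the simply connected complex Lie groups of $\g_i$ and $\kk_i$. Table \ref{Tb:pair} is classical (see \cite[Chapter X]{He} and \cite{Ad}). For $E_6$ and $E_7$, its last column reflects the fact that the faithful modules of dimensions $27$ and $56$ restrict to $\Lambda^2_0\C^8$ and $\Lambda^2\C^8\oplus(\Lambda^2\C^8)^*$. We write $-1\in\Spin_n$ for the non-trivial element of the kernel of $\Spin_n\to SO_n$. In each row $\p_i$ is an irreducible $\kk_i$-module, and the kernel of $S_i\to G_i$ is a group $\langle z_i\rangle$ of order $2$.

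\begin{table}[ht]
\caption{The symmetric pairs}\label{Tb:pair}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q_i$&$\kk_i$&$\p_i$&$S_i$&$z_i$\\ \hline\hline
$A_{n-1}$ $(n\ge3)$&$\so_n$&$S^2_0\C^n$&$\Spin_n$&$-1$\\
$D_n$ $(n\ge3)$&$\so_n\oplus\so_n$&$\C^n\otimes\C^n$&$\Spin_n\times\Spin_n$&$(-1,-1)$\\
$E_6$&$\mathfrak{sp}_8$&$\Lambda^4_0\C^8$&$Sp_8$&$-1$\\
$E_7$&$\sll_8$&$\Lambda^4\C^8$&$SL_8$&$-1$\\ \hline
\end{tabular}
\end{table}

The next statement is a special case of the conjugacy of Cartan subspaces.

\begin{theorem}[{\cite[Theorem 1]{KR}}]\label{T:KR}
Any two Cartan subalgebras of $\g$ that are contained in $\p$ are conjugate under the group generated by $\exp(\ad\kk)$.
\end{theorem}

For $u\in Q^*$, the map $f_u=\exp(\pi\sqrt{-1}\,\ad u)$ is an automorphism of $\g$. It commutes with $\theta$, and $f_u^2=1$.

\begin{lemma}\label{L:Lie}
\begin{enumerate}[{\rm (1)}]
\item An automorphism of $\g_i$ that is trivial on $\kk_i$ is $1$ or $\theta$.
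\item Let $Q_i=A_{n-1}$ with $n$ even, and let $u=(\frac1n,\dots,\frac1n,\frac{1-n}{n})$. Then $f_u$ is outer on $\kk_i$.
\item Let $Q_i=D_n$. If $u=(\frac12,\dots,\frac12,\pm\frac12)$, then $f_u$ interchanges the two summands $\so_n$ of $\kk_i$. If $u=(0,\dots,0,1)$, then $f_u$ preserves them, and it is outer on each of them when $n$ is even. For $n=4$, these three automorphisms act on the four simple ideals of $\kk_i$ as the three double transpositions.
\end{enumerate}
\end{lemma}
\begin{proof}
An automorphism as in (1) preserves $\p_i=\kk_i^\perp$ and acts on it by a scalar, by Schur's lemma. The square of the scalar is $1$ because $0\ne[\p_i,\p_i]\subset\kk_i$.

In (2), $f_u$ is conjugation by the reflection $\mathrm{diag}(1,\dots,1,-1)$. For even $n$ a reflection induces an outer automorphism of $\so_n$, and for $n=4$ it interchanges the two simple ideals.

In (3), $f_u$ is conjugation by the map that rotates the plane $(j,n+j)$ through the angle $\pi u_j$ for each $j$. In the first case this map interchanges the two summands of $\C^n\oplus\C^n$, and in the second case it is a reflection on each of them. Hence for $n=4$ each of the three involutions moves all four ideals. They act differently, since the product of two of them is the third.
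\end{proof}

\section{The involution $z$ and its centralizer}
Since the weight spaces are finite-dimensional, the group $S=\prod_iS_i$ acts on $V$ and on $V_N$, and the two actions agree on $V_N^+$. The action on $V_N$ factors through $\prod_iG_i$ and commutes with $\theta$. Let $\rho:S\to\Aut(V)$ be the action on $V$. Then $\rho(S)=\Inn(V)$ and $\rho(Z(S))\subset K(V)$. Each $g\in\Aut(V)$ acts on $\kk$, hence on $S$, and
\begin{equation}\label{E:conj}
g\rho(x)g^{-1}=\rho(g(x))\qquad(x\in S).
\end{equation}

\subsection{The involution $z$}
Let $\alpha$ be a root of $Q_i$. Choose $a\in\hat N$ with $\bar a=\alpha$ and set
$$x_\alpha=a+\theta(a)=a-a^{-1}\in\kk_i .$$
The vectors $a,\alpha,a^{-1}$ form an $\sll_2$-triple, in which $x_\alpha$ is the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $n_\alpha=\exp(\frac\pi2(x_\alpha)_{(0)})\in\Aut(V_N)$. A calculation in $SL_2$ shows that $n_\alpha$ acts on $\h$ as the reflection in $\alpha$, and that
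\begin{equation}\label{E:n}
n_\alpha^2=f_\alpha,\qquad \exp(2\pi x_\alpha)=1\ \text{ in }G_i.
\end{equation}

\begin{proposition}\label{P:z}
We have $z=\exp(2\pi(x_\alpha)_{(0)})$ for every root $\alpha$, and $z=\rho(z_i)$ for every $i$. In particular, $z$ commutes with $K(V)\Inn(V)$.
\end{proposition}
\begin{proof}
By \eqref{E:n}, the operator $\exp(2\pi(x_\alpha)_{(0)})$ is trivial on $V_N$. On $V_N(\theta)$ it therefore commutes with all twisted vertex operators, so it is a scalar. On $T$ we have $a=\theta(a)=-a^{-1}$, that is, $a^2=-1$. By \eqref{E:tw}, $(x_\alpha)_{(0)}$ acts on $T$ as $a/2$, whose eigenvalues lie in $\{\pm\sqrt{-1}/2\}$. Hence the scalar is $-1$, which is the first assertion.

The element $\exp(2\pi x_\alpha)$ of $S_i$ is thus non-trivial. It is mapped to $1$ in $G_i$, so it equals $z_i$. Finally, $z$ lies in both $K(V)$ and $\Inn(V)$, and these two groups commute by \eqref{E:conj}.
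\end{proof}

\subsection{The centralizer of $z$}
\begin{lemma}\label{L:cent}
Let $g\in C_{\Aut(V_N)}(\theta)$.
\begin{enumerate}[{\rm (1)}]
\item If $g(\h)=\h$, then $g\in O(\hat N)$.
\item In general, $g$ is the product of an automorphism induced by $S$ and an element of $O(\hat N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The automorphism $g$ preserves the form on $\h$ and permutes the $\h$-weight spaces $M(1)\otimes e^\beta$, so it induces an isometry of $N$. After multiplying by an element of $O(\hat N)$, we may assume that $g=1$ on $\h$. Then $g$ acts on the irreducible $M(1)$-module $M(1)\otimes e^\beta$ by a scalar $\chi(\beta)$, and $\chi\in\Hom(N,\C^\times)$ (cf.\ \cite{DN}). Since $g$ commutes with $\theta$, we have $\chi(\beta)=\chi(-\beta)$. Hence $\chi\in\Hom(N,\{\pm1\})$.

(2) The Cartan subalgebra $g(\h)$ lies in $\p$. By Theorem \ref{T:KR}, an element of $S$ maps it to $\h$, and (1) applies.
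\end{proof}

Let $H$ be the image of $C_{\Aut(V)}(z)$ in $\Out(V_1)$. By Proposition \ref{P:z}, $C_{\Aut(V)}(z)$ is the full preimage of $H$ in $\Aut(V)$. Set $\CC_1=0$ for types I and II. For $A_5^4D_4$, $A_9^2D_6$ and $A_{17}E_7$, let $\CC_1\cong\Z_2$ be generated by $[11110]$, $[11v]$ and $[11]$, respectively.

\begin{proposition}\label{P:H}
The group $H$ permutes the ideals $\kk_i$, and this action gives an exact sequence
$$1\longrightarrow\CC\longrightarrow H\longrightarrow G_2(N)\longrightarrow1,$$
in which the word of $u\in N$ is mapped to the class of $f_u$. Moreover, $H\cap\Out_1(V)=\CC_1$.
\end{proposition}
\begin{proof}
By Lemmas \ref{L:lift} and \ref{L:cent} (2), $H$ is the image of $O(\hat N)$ in $\Out(\kk)$. So $H$ permutes the $\kk_i$ as $G_2(N)$. By Lemma \ref{L:cent} (1), $n_\alpha\in O(\hat N)$. By \eqref{E:G1}, the subgroup of $O(\hat N)$ preserving every $\kk_i$ is therefore generated by the $n_\alpha$, by $\theta$, and by the $f_u$ with $u\in N$. On $\kk$, the $n_\alpha$ are inner and $\theta$ is trivial. Hence the kernel of $H\to G_2(N)$ consists of the classes of the $f_u$.

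On $\kk$, the map $f_u$ is inner for $u\in Q$ by \eqref{E:n}, and it is trivial for $u\in2Q^*$. So the class of $f_u$ on $\kk_i$ depends only on the $i$-th entry of the word of $u$. Every non-zero word has a non-zero entry at a component of type $A$ or $D$. Thus $\CC\to H$ is injective by Lemma \ref{L:Lie} (2) and (3).

An element of $H\cap\Out_1(V)$ preserves every $\kk_i$, so it lies in $\CC$. The ideal $\kk_i$ is simple unless $Q_i=D_n$ with $n\ge3$. By Lemma \ref{L:Lie} (3), a word preserves all simple ideals if and only if its entry is $0$ at every component $D_n$ with $n\ne6$, and is $0$ or $v$ at a component $D_6$. By Table \ref{Tb:glue}, these words form $\CC_1$.
\end{proof}

\section{Automorphism groups of $V_N^{\orb(\theta)}$}

\subsection{The subgroup $K(V)$}
\begin{lemma}\label{L:bound}
The order of $K(V)$ is at most $2^{d+1}$ for types I and II, and at most $2^{d+2}$ for type III.
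\end{lemma}
\begin{proof}
Let $\Gamma$ be the subgroup of $C_{\Aut(V_N)}(\theta)$ acting trivially on $\kk$. Since $K(V)$ commutes with $z$, Lemma \ref{L:lift} gives $|K(V)|=|\Gamma|$.

Let $g\in\Gamma$. As $g$ fixes $\kk_i$, it preserves $\g_i$, and by Lemma \ref{L:Lie} (1) it acts on $\g_i$ as $1$ or $\theta$. Hence $g\in O(\hat N)$ by Lemma \ref{L:cent} (1), and $\bar g=\pm1$ on each $Q_i$. By \eqref{E:G1}, the sign is the same on all components with $-1\notin W(Q_i)$. This leaves at most two possibilities for $\bar g$ for types I and II, and at most four for type III. If $\bar g=1$, then $g$ is trivial on $\g$, so $g\in\Hom(N/Q,\{\pm1\})$. This group has order $2^d$ by \eqref{E:C}.
\end{proof}

\begin{proposition}\label{P:K}
We have $K(V)=\rho(Z(S))$, and this group is as in Table \ref{Tb:main}.
\end{proposition}
\begin{proof}
It suffices to find a subgroup of $\rho(Z(S))$ with the stated structure, since its order then attains the bound of Lemma \ref{L:bound}.

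\emph{Type I.} Here $d=0$, and we take $\langle z\rangle$.

\emph{Type II.} For each component $Q_i=D_n$ with $n$ odd, the center of $S_i=\Spin_n\times\Spin_n$ is generated by $(-1,1)$ and $(1,-1)$. Let $y_i$ and $y_i'$ be their images under $\rho$. Then $y_iy_i'=z$ by Proposition \ref{P:z}. In $G_i=\Spin_{2n}$ both generators become $-1$. This element acts on $M(1)\otimes e^\beta$ as $-1$ if the $i$-th component of $\beta$ lies in a spinor class, and as $1$ otherwise.

We identify $\Hom(N/Q,\{\pm1\})$ with the dual space $\CC^*$; this group acts faithfully on $V_N^+$. We have just seen that $y_i$ and $y_i'$ act on $V_N^+$ as the $i$-th coordinate function on $\CC$. By Table \ref{Tb:glue}, the coordinate functions at these components span $\CC^*$. So the $y_i$ and $y_i'$ generate an elementary abelian group of order $2^{d+1}$, whose quotient by $\langle z\rangle$ is $\CC^*$.

\emph{Type III.} We claim that $\rho$ is injective on $S_t$. Let $x\in S_t$ with $\rho(x)=1$. By Lemma \ref{L:lift}, $x$ acts on $V_N$ as $1$ or $\theta$. It is trivial on $\g_1$, so it acts as $1$. By Table \ref{Tb:glue}, $N$ projects onto $Q_t^*/Q_t$, and hence $G_t$ acts faithfully on $V_N$. So $x\in\langle z_t\rangle$, and $x=1$ because $\rho(z_t)=z$. This proves the claim.

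For $Q_t=E_7$, $D_6$ and $D_4$, the center $Z(S_t)$ is $\Z_8$, $\Z_4^2$ and $\Z_2^4$, while the bound is $8$, $16$ and $32$. This settles the first two cases. For $A_5^4D_4$, let $x$ generate $Z(S_1)=Z(\Spin_6)\cong\Z_4$. Then $\rho(x)^2=z\in\rho(Z(S_t))$. So $\rho(x)$ has order $4$, and together with $\rho(Z(S_t))\cong\Z_2^4$ it generates $\Z_4\times\Z_2^3$.
\end{proof}

\subsection{The groups $\Out_1(V)$ and $\Out_2(V)$}
\begin{lemma}\label{L:central}
We have $\Out(V)=H$ if and only if $Q$ is neither $A_3^8$ nor $A_7^2D_5^2$.
\end{lemma}
\begin{proof}
The equality $\Out(V)=H$ means that $z$ is central in $\Aut(V)$. By Theorem \ref{T:tri}, this fails for $A_3^8$ and $A_7^2D_5^2$. It holds for type I, since $K(V)=\langle z\rangle$ is normal.

In the five remaining cases, $Q_1=A_{n-1}$ with $n\in\{6,10,12,16,18\}$. By Table \ref{Tb:pair}, the only simple ideals of $\kk$ isomorphic to $\so_n$ are the $\kk_j$ with $Q_j\cong Q_1$. So any $g\in\Aut(V)$ maps $S_1$ onto such an $S_j$. Since $n\neq8$, all automorphisms of $\Spin_n$ come from the orthogonal group, and they fix $-1$. Hence $g(z_1)=z_j$, and $gzg^{-1}=\rho(z_j)=z$ by \eqref{E:conj} and Proposition \ref{P:z}.
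\end{proof}

\begin{proposition}\label{P:Out}
The groups $\Out_1(V)$ and $\Out_2(V)$ are as in Table \ref{Tb:main}.
\end{proposition}

Propositions \ref{P:K} and \ref{P:Out} together give Theorem \ref{T:main}. We prove Proposition \ref{P:Out} in three steps.

\subsubsection{The twelve cases in which $z$ is central}
By Proposition \ref{P:H} and Lemma \ref{L:central}, $\Out_1(V)=\CC_1$, and $\Out_2(V)$ is an extension of $G_2(N)$ by $\CC/\CC_1$.

For type I and for $A_{17}E_7$ we have $\CC=\CC_1$, so $\Out_2(V)\cong G_2(N)$.

For $A_{11}D_7E_6$, $A_{15}D_9$ and $A_9^2D_6$, the order of $\Out_2(V)$ is $2$, $2$ and $4$. The permutations of the simple ideals that respect their isomorphism types form $\Sym_2$, $\Sym_2$ and $\Sym_2\times\Sym_2$, so $\Out_2(V)$ is this whole group.

For $A_5^4D_4$ we have $\Out_2(V)\subset\Sym_4\times\Sym_4$, where the factors permute the four ideals $\so_6$ and the four ideals $\sll_2$. The first projection maps $\Out_2(V)$ onto $G_2(N)=\Sym_4$. By Lemma \ref{L:Lie} (3), its kernel $\CC/\CC_1$ is $1\times F$, where $F$ is the normal Klein four-subgroup. Hence
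$$\Out_2(V)=\{(\sigma,\tau)\mid \tau F=\phi(\sigma)\}$$
for some homomorphism $\phi:\Sym_4\to\Sym_4/F\cong\Sym_3$. The three non-zero elements of $\CC/\CC_1$ correspond to the three partitions of the components $A_5$ into two pairs. Conjugation therefore permutes them in all possible ways, so $\phi$ is surjective. After renumbering the ideals $\sll_2$, the map $\phi$ is the canonical one. Thus $\Out_2(V)=(F\times F):\Sym_3\cong\Z_2^4:\Sym_3$, with $\Sym_3$ acting diagonally.

\subsubsection{Case $Q\cong A_7^2D_5^2$}\label{S:A7}
Here $\kk=\so_8^{\oplus2}\oplus\so_5^{\oplus4}$. The center of $\Spin_5$ has order $2$. By \eqref{E:conj}, an automorphism of $V$ that preserves every simple ideal commutes with $y_3$ and $y_3'$, and hence with $z=y_3y_3'$. So $\Out_1(V)\subset H$, and $\Out_1(V)=\CC_1=0$.

It follows that $\Out(V)$ embeds in $\Sym_2\times\Sym_4$. In this group $H$ has index $3$, since $|H|=2^2\cdot4$. As $\Out(V)\ne H$, we obtain $\Out_2(V)=\Sym_2\times\Sym_4$.

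\subsubsection{Case $Q\cong A_3^8$}\label{S:A3}
Here $\kk=\sll_2^{\oplus16}$, so $\Out_1(V)=1$. Let $X=\{y_i,y_i'\mid1\le i\le8\}\subset K(V)\cong\F_2^5$. By \eqref{E:conj}, $\Aut(V)$ permutes these elements in the same way as it permutes the $16$ simple ideals.

The set $X$ is the preimage of the set of coordinate functions under $K(V)\to K(V)/\langle z\rangle=\CC^*$. The eight coordinate functions are distinct, because the dual code of $\CC$ has no word of weight $2$. So they are exactly the eight linear forms with value $1$ on the all-one word. Therefore $X$ is an affine hyperplane of $K(V)$, with $16$ points, and $z$ is one of its translation vectors. Since $\Aut(V)$ acts linearly on $K(V)$, we obtain
$$\Out(V)\subset AGL(X)\cong\Z_2^4:L_4(2).$$
This group is doubly transitive on the $15$ non-zero translation vectors. So the stabilizer of $z$ is a maximal subgroup of order $2^4\cdot20160/15=2^4\cdot1344$. It contains $H$, which has the same order by Proposition \ref{P:H}. As $\Out(V)\ne H$, we conclude that $\Out_2(V)=\Z_2^4:L_4(2)$. This completes the proof of Proposition \ref{P:Out}.\qed

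\medskip

The proof also gives the following supplement, which recovers the corollaries of \cite[Section 6]{Sh20}.

\begin{corollary}
The group $K(V)$ lies in $\Inn(V)$. The involution $z$ has $15$ conjugates in $\Aut(V)$ if $Q\cong A_3^8$, and $3$ conjugates if $Q\cong A_7^2D_5^2$; in these two cases $C_{\Aut(V)}(z)$ and one triality automorphism generate $\Aut(V)$. In the other twelve cases $z$ is central and $\Aut(V)/\langle z\rangle\cong\Aut(V_N^+)$.
\end{corollary}

\end{document}
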